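\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\kar}{\operatorname{char}\nolimits}
\newcommand{\rrad}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\L}{\Lambda}

\newtheorem{lem}{Lemma}[section]
\newtheorem*{Theorem}{Theorem}

\begin{document}

\title{Finite Hochschild cohomology from the standard complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Happel \cite{H} asked whether a finite dimensional algebra with only
finitely many non-zero Hochschild cohomology groups must have finite
global dimension. Buchweitz, Green, Madsen and Solberg \cite{BGMS}
showed that it need not. Their examples belong to the family
\[\L=\L_q=k\langle x,y\rangle/(x^2,\,xy+qyx,\,y^2),\]
where $k$ is any field and $q$ is an element of $k$. This note gives a
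short proof of their main theorem, starting from the definition of
Hochschild cochains.

Write $h(t)=\sum_{n\geq 0}\dim_k\HH^n(\L)\,t^n$, and let $\times_k$
denote the fibre product of two augmented algebras over $k$. The
theorem reads as follows.

\begin{Theorem}
\begin{enumerate}
\item[(a)] Suppose that $q$ is neither zero nor a root of unity. Then
$h(t)=2+2t+t^2$, so that $\dim_k\HH^*(\L)=5$, and there is an
isomorphism of graded algebras
\[\HH^*(\L)\simeq k[z]/(z^2)\times_k\wedge^*(u_1,u_2),\]
with $\deg z=0$ and $\deg u_1=\deg u_2=1$.
\item[(b)] Suppose that $q$ is a root of unity. Then $\HH^*(\L)$
contains a polynomial ring in two variables over which it is a
finitely generated module. In particular it has infinite dimension.
\item[(c)] Suppose that $q=0$. Then the $k$-algebra $\HH^*(\L)$ is not
finitely generated, and $h(t)=1+\frac{1+t^3}{(1-t)^2}$.
\end{enumerate}
\end{Theorem}

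Part (c) contains a small correction. The arXiv version of \cite{BGMS}
prints the series without the summand $1$. The constant term has to be
$2$, since the centre of $\L_0$ has basis $1,yx$, as is also observed
there. In positive degrees the two series agree.

The proof has two steps, both valid for every $q$ and in every
characteristic. First, the standard cochain algebra is a free algebra
on three letters with coefficients in $\L$, and one of the letters can
be cancelled against its coboundary. Second, what remains is a direct
sum of three-term complexes of Euler characteristic zero, together
with one copy of $k$. Hence only the two outer cohomology groups of
these complexes have to be found, and they are spanned by monomials.
Each part of the theorem then takes one paragraph.

Throughout, tensor products are over $k$, and $q^0=1$ also when $q=0$.

\section{Background}

Here we compare the argument with earlier ones and record where its
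ingredients come from.

The proof in \cite{BGMS} constructs a minimal bimodule resolution of
$\L$ and uses Koszul theory to show that it is exact. Products are
obtained by embedding this resolution in the bar resolution and
computing a comultiplication, and dimensions by finding the ranks of
the differentials. Part (b) uses in addition a theorem from
\cite{BGSS} on the image of $\HH^*(\L)$ in the Koszul dual.

Later work deals with larger classes of algebras. Bergh and Erdmann
\cite{BE} obtain the dimensions in (a) for all quantum complete
intersections on two generators, again from an explicit resolution,
and Oppermann \cite{O} treats any number of generators. Bergh and
Oppermann \cite{BO} study finite generation by means of twisted tensor
products. The shortest computation for (a) known to us is that of
Briggs and Witherspoon \cite[Section 6]{BW}. It rests on their
decomposition theorem for the Hochschild cohomology of a twisted
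tensor product, on a second theorem describing the cup product in that
decomposition, and on the cohomology of the two factors with twisted
coefficients. These approaches all require $q\neq 0$.

The closest work to our first step is Negron's theorem
\cite[Theorem 1.2]{N}, which builds a differential graded algebra
computing $\HH^*(A)$ from any Koszul algebra $A$ and its dual; see
also \cite{BGSS}. Lemma \ref{lem} below is the case $A=\L$, so its
statement is not new. We prove it directly, by a small instance of the
rewriting method that goes back to Priddy \cite{P}. As for the second
step, splitting a cochain complex by internal degree is a familiar
device, used for instance in \cite{O}, and Gerstenhaber and Giaquinto
\cite{GG} have applied Euler characteristics to the cohomology of the
quantum plane. The polynomial ring in (b) is essentially the one found
in \cite{BGMS}.

What this note contributes is the short route through these ideas. It
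needs no minimal resolution, comultiplication, Koszul theory or
decomposition theorem, and none of the results just mentioned is used.
We rely only on the Hilbert basis theorem and on the following
textbook description of Hochschild cohomology (see
\cite[Chapter IX]{CE} and \cite{G}). If $\L=k\oplus\rrad$ with $\rrad$
an ideal, then the ring $\HH^*(\L)$ is the cohomology of the algebra
$C$ of normalised cochains. Here $C^n=\Hom_k(\rrad^{\otimes n},\L)$,
the product is
\[(fg)(a_1,\dots,a_{m+n})=f(a_1,\dots,a_m)\,g(a_{m+1},\dots,a_{m+n}),\]
and the differential is
\begin{multline*}
(\delta f)(a_0,\dots,a_n)=a_0f(a_1,\dots,a_n)
-(-1)^nf(a_0,\dots,a_{n-1})a_n\\
+\sum_{i=1}^n(-1)^if(a_0,\dots,a_{i-1}a_i,\dots,a_n).
\end{multline*}

\section{The proof}

Put $z=yx$. The radical $\rrad$ of $\L$ has basis $x,y,z$. We have
$xy=-qz$, and apart from $xy$ and $yx$ all products of two of these
basis elements vanish. Let $X,Y,Z$ be the dual basis, and let
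$T=k\langle X,Y,Z\rangle$ with the three letters in degree $1$. A word
of length $n$ is a linear form on $\rrad^{\otimes n}$, and in this way
$C=\L\otimes T$ as graded algebras. We omit the tensor sign when
writing elements.

The inclusion $\rrad\to\L$ is the cochain $\tau=xX+yY+zZ$, and for $f$
in $C^n$ the three terms in the definition of $\delta$ read
\[\delta f=\tau f-(-1)^nf\tau+\partial f.\]
Here $\partial$ is the $\L$-linear graded derivation that sends a
letter $F$ to the form $(a_0,a_1)\mapsto-F(a_0a_1)$. Thus
\[\partial X=\partial Y=0,\qquad \partial Z=W,\quad\text{where }W=qXY-YX.\]
Let $I$ be the ideal of $T$ generated by $Z$ and $W$, so that
$\partial T\subseteq I$. The quotient $E=T/I$ is the quantum plane. It
has as a basis the \emph{ordered} words $X^aY^b$, which multiply by
the rule $Y^bX^a=q^{ab}X^aY^b$. On the quotient $K=\L\otimes E$ of $C$
the map $\delta$ induces the differential
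\[df=(xX+yY)f-(-1)^nf(xX+yY)\qquad(f\in K^n).\]

\begin{lem}\label{lem}
The projection $C\to K$ induces an isomorphism of graded algebras from
$\HH^*(\L)$ to the cohomology $H$ of $K$.
\end{lem}

\begin{proof}
The projection is a surjective map of differential graded algebras, so
it suffices to show that its kernel $\L\otimes I$ is acyclic. Filter
the kernel by the subcomplexes $\rrad^i\otimes I$, and recall that
$\rrad^3=0$. Since $\tau$ has coefficients in $\rrad$, the successive
quotients are direct sums of copies of $(I,\partial)$. It remains to
contract this complex.

Cut a word that is not ordered at the first occurrence of $Z$ or $YX$.
This writes it uniquely as $mZw$ or $mYXw$, with $m$ an ordered word
and $w$ any word. Replacing each $mYXw$ by $mWw=-mYXw+q\,mXYw$ is a
triangular change of basis for the lexicographic order on words of a
given length. So the elements $m$, $mZw$ and $mWw$ form a basis of
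$T$. Those of the first kind map to a basis of $E$, and the others lie
in $I$, so the others form a basis of $I$. With $\sigma=(-1)^{\deg m}$
we have
\[\partial(mZw)=\sigma\,(mWw-mZ\,\partial w),\qquad
\partial(mWw)=\sigma\,mW\,\partial w.\]
Hence the linear map given by $s(mWw)=\sigma\,mZw$ and $s(mZw)=0$
satisfies $s\partial+\partial s=\mathrm{id}_I$.
\end{proof}

Now grade $K$ a second time, by
\[K_0=E,\qquad K_1=xE\oplus yE,\qquad K_2=zE.\]
The product respects this grading and $d$ raises it by one, so
$H=H_0\oplus H_1\oplus H_2$ is again a grading of algebras. Let
$h_i(t)$ be the Hilbert series of $H_i$ for the cohomological degree,
which we write as a superscript. The complex $K$ is the direct sum of
$K_2^0=kz$ and the complexes
\[0\to K_0^{n-1}\to K_1^{n}\to K_2^{n+1}\to 0\qquad(n\geq 0).\]
Their terms have dimensions $n$, $2n+2$ and $n+2$, with alternating
sum zero. Therefore $\dim H_1^n=\dim H_0^{n-1}+\dim H_2^{n+1}$, that
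is, $h_1=th_0+(h_2-1)/t$. Adding $h_0+h_2$ gives
\begin{equation}\label{euler}
h=1+(1+t)\Bigl(h_0+\frac{h_2-1}{t}\Bigr).
\end{equation}

To find $H_0$ and $H_2$, put $\eps=(-1)^{a+b}$. The definition of $d$
gives
\begin{align*}
d(X^aY^b)&=(1-\eps q^b)\,xX^{a+1}Y^b+(q^a-\eps)\,yX^aY^{b+1},\\
d(xX^aY^{b-1})&=(q^a-\eps q)\,zX^aY^b &&(b\geq 1),\\
d(yX^{a-1}Y^b)&=(\eps q^b-q)\,zX^aY^b &&(a\geq 1).
\end{align*}
In the first line, different pairs $(a,b)$ involve different monomials
on the right. So the kernel $H_0$ of $K_0\to K_1$ has as a basis the
$X^aY^b$ with
\begin{equation}\label{zero}
q^a=q^b=\eps.
\end{equation}
By the other two lines, the cokernel $H_2$ of $K_1\to K_2$ has as a
basis the classes of the $zX^aY^b$ with
\begin{equation}\label{two}
(b=0\ \text{ or }\ q^a=\eps q)\qquad\text{and}\qquad
(a=0\ \text{ or }\ q^b=\eps q).
\end{equation}

\subsection{When $q$ is neither zero nor a root of unity}
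In this case $q^i=\pm q^j$ forces $i=j$. So the only solution of
\eqref{zero} is $(0,0)$. In \eqref{two}, $b>0$ forces $a=1$ and $a>0$
forces $b=1$, so the solutions are $(0,0)$ and $(1,1)$. Thus $h_0=1$
and $h_2=1+t^2$, and \eqref{euler} gives $h=2+2t+t^2$. The elements
$u_1=xX$ and $u_2=yY$ are cocycles, by the formulas for $d$ with
$a=b=1$. Already in $K$ we have
\[z^2=zu_i=u_iz=u_i^2=0,\qquad u_2u_1=-u_1u_2=q\,zXY.\]
The class of $q\,zXY$ is non-zero, and it follows that the classes of
$u_1$ and $u_2$ are linearly independent. So $1,z,u_1,u_2,u_1u_2$ give
a basis of $H$, and their multiplication table is that of
$k[z]/(z^2)\times_k\wedge^*(u_1,u_2)$. This proves (a).

\subsection{When $q$ is a root of unity}
Choose an even $N>0$ with $q^N=1$. The polynomial ring $R=k[X^N,Y^N]$
is central in $K$ and lies in even degrees. Hence $R\subseteq H_0$,
and $d$ is $R$-linear. The $R$-module $K$ is generated by the finitely
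many elements $\lambda X^aY^b$ with $\lambda\in\{1,x,y,z\}$ and
$0\leq a,b<N$. As $R$ is noetherian, the subquotient $H$ is finitely
generated as well. This proves (b).

\subsection{When $q$ is zero}
Again the only solution of \eqref{zero} is $(0,0)$. The solutions of
\eqref{two} are $(0,0)$ and all pairs with $a,b\geq 1$. Thus $h_0=1$
and $h_2=1+t^2/(1-t)^2$, and \eqref{euler} gives
\[h=1+(1+t)\Bigl(1+\frac{t}{(1-t)^2}\Bigr)=1+\frac{1+t^3}{(1-t)^2}.\]
Moreover $H=k\oplus J$, where $J=H_1\oplus H_2$ satisfies $J^3=0$.
Finitely many elements of $H$ therefore generate a finite dimensional
subalgebra. Since $H$ has infinite dimension, it is not finitely
generated. This proves (c), and with it the theorem.\qed

\section{Further details}

The remarks in this section are not needed for the theorem. They
recover other results of \cite{BGMS} from the same computation.

\subsection{The global dimension}
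The complex $(T,\partial)$ is the standard complex for
$\Ext^*_\L(k,k)$. Since $I$ is acyclic, $\Ext^*_\L(k,k)\simeq E$. This
is non-zero in every degree, so $\L$ has infinite global dimension, and
(a) does answer Happel's question.

\subsection{The Hilbert series at a root of unity}
Let $q$ have order $r$. If $\kar k=2$, then \eqref{zero} says that $r$
divides $a$ and $b$. Otherwise it says in addition that $a+b$ is even,
because $q^a=q^b=-1$ would make $r$ even and $a\equiv b\pmod r$. Hence
\[h_0=\begin{cases}
1/(1-t^r)^2 & \text{if $r$ is even or $\kar k=2$,}\\
(1+t^{2r})/(1-t^{2r})^2 & \text{otherwise.}
\end{cases}\]
For $a,b\geq 1$, condition \eqref{two} on $(a,b)$ is condition
\eqref{zero} on $(a-1,b-1)$. For $(a,0)$ and $(0,a)$ with $a\geq 1$ it
says that $q=(-1)^a$. So \eqref{euler} becomes
\[h=1+(1+t)^2h_0+2(1+t)\sum_{a\geq 1,\ (-1)^a=q}t^{a-1}.\]
The last sum is empty unless $q=\pm1$. If $\kar k\neq 2$, we get
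$h=2/(1-t)^2$ for $q=1$ and $h=(2-t)^2/(1-t)^2$ for $q=-1$. If
$\kar k=2$ and $q=1$, we get $h=4/(1-t)^2$. These formulas agree with
the five series listed in \cite[Section 3]{BGMS}.

\end{document}
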